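\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Di}{\DD_\infty(X,A)}
\newcommand{\eps}{\varepsilon}
\newcommand{\mset}[1]{\{\!\{#1\}\!\}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Short Proofs for the Bottleneck Distance]{Short Proofs in the Metric Geometry of the Bottleneck Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Che, Galaz-Garc\'ia, Guijarro, Membrillo Solis and Valiunas determined when the space $\Di$ of persistence diagrams on a metric pair, with the bottleneck distance, is metric, complete, separable or, for proper $X$, geodesic. We give short, self-contained proofs of all four results. In particular, we derive the geodesicity criterion, without ultrafilters, from two elementary counting lemmas and one diagonal subsequence.
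\end{abstract}

\subjclass[2020]{53C23, 55N31}
\keywords{bottleneck distance, geodesic, metric pair, persistence diagram}
\maketitle

\section{Introduction}

A persistence diagram lists the scales at which the homology classes of a filtered space appear and disappear. Two diagrams are usually compared by the bottleneck distance \cite{CEH}: one matches their points, with the diagonal of the plane as an unlimited supply of extra points, and makes the largest displacement as small as possible. The plane and its diagonal may be replaced by any \emph{metric pair} $(X,A)$, that is, a metric space $X$ with a non-empty closed subset $A$. This gives a pseudometric space $\Di$ of countable diagrams, along with its $p$-Wasserstein analogues $\DD_p(X,A)$; see \cite{CGGM}.

Unlike diagrams in $\DD_p(X,A)$ for finite $p$, those in $\Di$ may accumulate away from $A$, and there need not be an optimal matching between two of them even when $X$ is compact. The basic geometry of $\Di$ was worked out by Che, Galaz-Garc\'ia, Guijarro, Membrillo Solis and Valiunas \cite{CGGMV}. The six statements below are theirs, and our purpose is to prove them more simply. We write $B_r(S)$ for the open $r$-neighborhood of a set or point $S$.

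\begin{theorem}[Metrizability]\label{thm:metric}
The bottleneck distance is a metric on $\Di$ if and only if $X\setminus A$ is discrete.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Let $1\le p\le\infty$. Completeness of $\DD_p(X,A)$ is equivalent to completeness of $X/A$.
\end{theorem}

\begin{corollary}\label{cor:complete}
All the spaces $\DD_p(X,A)$, $1\le p\le\infty$, are complete when $X$ is.
\end{corollary}

\begin{theorem}[Separability]\label{thm:separable}
The space $\Di$ is separable exactly when all the sets $B_D(A)\setminus B_\delta(A)$, $0<\delta<D$, are totally bounded in $X$.
\end{theorem}

The most substantial of the results concerns geodesics. Call an unordered pair of points of $X/A$ \emph{admissible} if they can be labelled $x,y$ so that $d(x,y)<d(x,A)$ or $y=A$.

\begin{theorem}[Geodesicity]\label{thm:geodesic}
For proper $X$, the space $\Di$ is geodesic if and only if every admissible pair is joined by a geodesic in $X/A$.
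\end{theorem}

\begin{corollary}\label{cor:geodesic}
The space $\Di$ is geodesic whenever $X$ is a proper geodesic space.
\end{corollary}

We use two observations. The first, \emph{absorption}, says that adding countably many of its cluster points to a diagram moves it by distance zero. Thus the cluster points are an unlimited supply of extra points, just as $A$ is. The second, \emph{counting}, compares the numbers of points far from $A$ in two nearby diagrams.

Let us compare our proof of Theorem~\ref{thm:geodesic} with that in \cite[Section~6]{CGGMV}, the only earlier one we know. For the `if' direction we keep its idea of enlarging the two diagrams without moving them. There, the new points are ultralimits, and they are absorbed by constructing pairwise disjoint sequences converging to them at a prescribed rate and shifting each sequence. Here absorption is a cardinality count in disjoint balls, with no sequences. It applies to arbitrary cluster points, so no consistent choice of limits is needed. What remains is to take a limit of permutation matrices, as Chazal, de Silva, Glisse and Oudot do for locally finite diagrams \cite[Theorem~4.10]{CSGO}, and to interpolate as in \cite{TMMH}. We also have no need to lift geodesics from $X/A$ to $X$.

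For the `only if' direction, \cite{CGGMV} follows the one point that is far from $A$ along a quarter of a geodesic, proves that the remaining pair is again admissible, and repeats. We let the threshold for being far from $A$ decrease at unit speed. The number of points above the threshold is then monotone, and this gives the whole geodesic at once when $d(x,y)<d(x,A)$. Repetition is needed only for $y=A$, where admissibility is automatic.

The other three theorems are easier. For these we retain from \cite{CGGMV} the use of isolated points, of lifts to sequences, and of finite nets. Our completeness proof treats all $p$ together, so it does not rely on the result of \cite{CGGM} for finite $p$. Non-separability comes from an uncountable separated family; cf.\ \cite{BV}.

Both observations have older relatives. Absorption resembles von Neumann's theorem that two sequences with the same cluster set in a compact metric space become asymptotic after a rearrangement (see \cite{Halmos,Yorke}), and counting is an inequality of the same type as the Box Lemma of \cite{CEH}. For geodesics between diagrams with finitely many points outside each $B_\delta(A)$, see \cite{BH}; for following individual points along paths of finite diagrams, see \cite{HPW}. None of these results is used in our proofs.

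Section~\ref{s:prelim} fixes notation and proves the two observations. Sections~\ref{s:metric}--\ref{s:geodesic} treat the four theorems in turn, and each depends only on Section~\ref{s:prelim}.

\section{Preliminaries}\label{s:prelim}

Fix a metric pair $(X,A)$, with metric $d_X$, and let $\NN=\{1,2,\dots\}$. Points of multisets are always counted with multiplicity.

\begin{defn}\label{def:diagram}
A \emph{diagram} is a countable multiset in $X$, two multisets being identified if they agree outside $A$. For $1\le p\le\infty$, the distance $d_p(\sigma,\tau)$ is the infimum of $\|(d_X(x,\phi(x)))_x\|_p$ over all bijections $\phi$ from a representative of $\sigma$ to a representative of $\tau$. The space $\DD_p(X,A)$ consists of the diagrams at finite distance from the empty diagram $\sigma_\varnothing$. We call $d_\infty$ the \emph{bottleneck distance}.
\end{defn}

We work in $Y=X/A$, with basepoint $o=A$ and the quotient metric
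\[
d(x,y)=\min\{d_X(x,y),\,|x|+|y|\},\qquad\text{where } |x|=d_X(x,A)=d(x,o).
\]
The projection $X\to Y$ is $1$-Lipschitz, and
\begin{equation}\label{eq:local}
d(x,y)<|x|\quad\Longrightarrow\quad x,y\ne o\ \text{ and }\ d(x,y)=d_X(x,y).
\end{equation}
In particular, a ball about $x$ of radius less than $|x|$ is the same set in $X$ and in $Y$.

From now on we regard a diagram as a countable multiset in $Y$ containing infinitely many copies of $o$, which are omitted from notation such as $\mset{x}$. A \emph{matching} is a bijection $\phi$ between two such multisets, and its \emph{cost} is $\|(d(x,\phi(x)))_x\|_p$, with $p=\infty$ unless the context indicates otherwise. The following standard fact (cf.\ \cite{BH}) justifies this convention.

\begin{lem}\label{lem:quotient}
The distance $d_p(\sigma,\tau)$ is the infimum of the costs of matchings from $\sigma$ to $\tau$.
\end{lem}

\begin{proof}
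Projecting a bijection as in Definition~\ref{def:diagram} to $Y$ and adding pairs $(o,o)$ gives a matching of no greater cost. Conversely, given a matching, replace each pair $(x,y)$ with $d(x,y)=|x|+|y|$ by $(x,o)$ and $(o,y)$, and discard all pairs $(o,o)$. This does not increase the cost. If the $i$-th remaining pair consists of $o$ and a point $x$, replace $o$ by a point of $A$ within $|x|+2^{-i}\eps$ of $x$. We get a bijection between representatives in $X$ at an extra cost of at most $\eps$.
\end{proof}

Hence the diagram $\mset{x_i:i\in\NN}$ lies in $\DD_p(X,A)$ exactly when $(|x_i|)_i\in\ell^p$, and
\begin{equation}\label{eq:termwise}
d_p\big(\mset{x_i:i\in\NN},\mset{y_i:i\in\NN}\big)\le\|(d(x_i,y_i))_i\|_p.
\end{equation}

\begin{defn}
A point $z\in Y$ is a \emph{cluster point} of a diagram $\sigma$ if every open ball about $z$ contains infinitely many points of $\sigma$. In particular, $o$ is a cluster point of every diagram. For $c\ge0$, we let $N_c(\sigma)\in\{0,1,\dots,\infty\}$ be the number of points $x\in\sigma$ with $|x|>c$.
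\end{defn}

\begin{lem}[Absorption]\label{lem:absorb}
If $\sigma\in\Di$ and $\zeta$ is a countable multiset of cluster points of $\sigma$, then $d_\infty(\sigma,\sigma\sqcup\zeta)=0$. In particular, $\sigma\sqcup\zeta\in\Di$.
\end{lem}

\begin{proof}
Given $\eps>0$, let $S$ be a maximal set of points of $\zeta$ at mutual distances at least $2\eps$. By maximality, we can assign each point of $\zeta$ to some $s\in S$ at distance less than $2\eps$. The balls $B_\eps(s)$, $s\in S$, are disjoint. The part of $\sigma$ in $B_\eps(s)$ is countably infinite, so it has a bijection onto itself together with the points of $\zeta$ assigned to $s$. These bijections, and the identity on the rest of $\sigma$, form a matching $\sigma\to\sigma\sqcup\zeta$ of cost at most $3\eps$.
\end{proof}

\begin{lem}[Counting]\label{lem:count}
If $d_\infty(\sigma,\tau)\le r$, then $N_{c+r}(\sigma)\le N_c(\tau)$ for all $c\ge0$.
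\end{lem}

\begin{proof}
Any finitely many points of $\sigma$ with $|x|>c+r$ satisfy $|x|>c+r+\eps$ for a common $\eps>0$. A matching of cost less than $r+\eps$ takes them injectively to points of $\tau$ with $|y|>c$.
\end{proof}

Finally, a \emph{geodesic} in a pseudometric space is a path whose length equals the distance between its endpoints, and the space is \emph{geodesic} if every two points are joined by one. After reparametrization, a path of length at most $r$ is an $r$-Lipschitz map on $[0,1]$ or, if $r>0$, a $1$-Lipschitz map on $[0,r]$. Replacing an endpoint by a point at distance zero from it does not affect these properties. A metric space is \emph{proper} if its closed balls are compact.

\section{Metrizability: Proof of Theorem~\ref{thm:metric}}\label{s:metric}

By \eqref{eq:local}, the space $X\setminus A$ is discrete exactly when every $x\ne o$ is isolated in $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
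If $B_\eps(x)=\{x\}$, then a matching of cost less than $\eps$ pairs copies of $x$ only with copies of $x$. So diagrams at distance zero have the same multiplicity at each isolated point, and they are equal if every $x\ne o$ is isolated. If instead some $x\ne o$ is a limit of points $x_n\ne x$, put $\sigma=\mset{x_n:n\in\NN}\in\Di$. The diagrams $\sigma$ and $\sigma\sqcup\mset{x}$ are distinct, and their distance is zero by Lemma~\ref{lem:absorb}.
\end{proof}

\section{Completeness: Proofs of Theorem~\ref{thm:complete} and Corollary~\ref{cor:complete}}\label{s:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $Y$ is complete, and let $(\sigma_n)$ be Cauchy in $\DD_p(X,A)$. It suffices to find a convergent subsequence, so assume $d_p(\sigma_n,\sigma_{n+1})<2^{-n}$. Enumerate $\sigma_1$, and carry the enumeration forward along matchings $\sigma_n\to\sigma_{n+1}$ of cost less than $2^{-n}$. This gives enumerations $(x_i^n)_i$ of $\sigma_n$ with $\|(d(x_i^n,x_i^{n+1}))_i\|_p<2^{-n}$. For each $i$, the sequence $(x_i^n)_n$ is Cauchy; let $x_i$ be its limit. Minkowski's inequality gives
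\[
\|(d(x_i^n,x_i))_i\|_p\le\sum_{m\ge n}\|(d(x_i^m,x_i^{m+1}))_i\|_p\le2^{1-n}.
\]
By \eqref{eq:termwise}, the diagram $\mset{x_i:i\in\NN}$ lies in $\DD_p(X,A)$ and is a limit of $(\sigma_n)$.

Conversely, suppose that $\DD_p(X,A)$ is complete, and let $(x_n)$ be Cauchy in $Y$. The diagrams $\mset{x_n}$ form a Cauchy sequence by \eqref{eq:termwise}, so they converge to some $\sigma$ for $d_p$, and hence for $d_\infty\le d_p$. For each $\eps>0$ and large $n$, Lemma~\ref{lem:count} gives $N_\eps(\sigma)\le N_0(\mset{x_n})\le1$. Thus $\sigma=\mset{x}$ for some $x\in Y$, possibly $x=o$. A matching from $\mset{x_n}$ to $\mset{x}$ pairs $x_n$ with $x$ or pairs both with $o$. Therefore $d(x_n,x)\le2d_\infty(\mset{x_n},\mset{x})\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
A Cauchy sequence in $Y$ either converges to $o$ or is eventually bounded away from $o$. In the second case a tail of it is Cauchy in $X$ by \eqref{eq:local}, so it converges in $X$ and hence in $Y$. Thus $Y$ is complete and Theorem~\ref{thm:complete} applies.
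\end{proof}

\section{Separability: Proof of Theorem~\ref{thm:separable}}\label{s:separable}

We refer to the sets $B_D(A)\setminus B_\delta(A)=\{x:\delta\le|x|<D\}$, $0<\delta<D$, as \emph{shells}. By \eqref{eq:local}, a shell is totally bounded in $X$ exactly when it is totally bounded in $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Suppose that all shells are totally bounded. For each $n$, there is then a finite set $F_n\subseteq Y$, containing $o$, with $B_n(o)\subseteq B_{1/n}(F_n)$. Only countably many diagrams are supported in one of the sets $F_n$. They are dense: any $\sigma\in\Di$ is contained in $B_n(o)$ for all large $n$, and each of its points can then be moved into $F_n$ by less than $1/n$.

Suppose that the shell $\{\delta\le|x|<D\}$ is not totally bounded. For some $\eps\in(0,\delta]$, it contains a countably infinite set $S$ of points at mutual distances at least $\eps$ in $Y$. Each subset of $S$ is a diagram in $\Di$. A matching between two different subsets pairs some point of $S$ with another point of $S$ or with $o$, so it costs at least $\eps$. We have found uncountably many diagrams at mutual distances at least $\eps$, which rules out separability.
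\end{proof}

\section{Geodesicity: Proofs of Theorem~\ref{thm:geodesic} and Corollary~\ref{cor:geodesic}}\label{s:geodesic}

We begin by constructing geodesics between diagrams.

\begin{prop}\label{prop:if}
Suppose that, for every $x\in Y$, the closed balls about $x$ of radius less than $|x|$ are compact. If every admissible pair is joined by a geodesic in $Y$, then $\Di$ is geodesic.
\end{prop}

\begin{proof}
Let $(x_i)$ and $(y_j)$ enumerate $\sigma,\tau\in\Di$, including their copies of $o$, and put $r=d_\infty(\sigma,\tau)$. Choose permutations $\pi_n$ of $\NN$ with $d(x_i,y_{\pi_n(i)})\le r+1/n$ for all $i$. After passing to a diagonal subsequence, each of the countably many equations $\pi_n(i)=j$ either holds for all large $n$ or fails for all large $n$.

Pair $x_i$ with $y_j$ if $\pi_n(i)=j$ for all large $n$ and $\max\{|x_i|,|y_j|\}>r$. This uses each $i$ and each $j$ at most once. We pair each remaining $x_i$ with a new copy of a cluster point $z$ of $\tau$, chosen as follows.
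\begin{itemize}
\item If $|x_i|\le r$, take $z=o$.
\item If $|x_i|>r$, then $\pi_n(i)\to\infty$, since $x_i$ was not paired. Fix $s$ with $r<s<|x_i|$. The points $y_{\pi_n(i)}$ eventually lie in the compact ball of radius $s$ about $x_i$; take for $z$ any subsequential limit. It is a cluster point of $\tau$ because $\pi_n(i)\to\infty$, and $d(x_i,z)\le r$.
\end{itemize}
In the same way, using $\pi_n^{-1}$, pair each remaining $y_j$ with a new copy of a cluster point of $\sigma$.

List all these pairs as $(a_k,b_k)$, $k\in\NN$, so that the $a_k$ make up $\sigma$ with some of its cluster points added, and the $b_k$ do the same for $\tau$. Each pair satisfies $d(a_k,b_k)\le r$ and contains either $o$ or a point $x$ with $|x|>r$. It is therefore admissible, and there is an $r$-Lipschitz path $\eta_k\colon[0,1]\to Y$ from $a_k$ to $b_k$. Set
\[
\xi(t)=\mset{\eta_k(t):k\in\NN}.
\]
By \eqref{eq:termwise}, the map $\xi$ is $r$-Lipschitz, and by Lemma~\ref{lem:absorb} we have $d_\infty(\sigma,\xi(0))=d_\infty(\tau,\xi(1))=0$. Hence $\xi$ takes values in $\Di$, and replacing its endpoints by $\sigma$ and $\tau$ gives the required geodesic.
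\end{proof}

For the converse, we follow a single point along a path of diagrams. No compactness is involved.

\begin{lem}\label{lem:follow}
Let $c\ge0$, and let $\xi\colon[0,L]\to\Di$ be $1$-Lipschitz, with $\xi(0)=\mset{x}$. If $|x|>c+L$ and $N_c(\xi(L))\le1$, then there is a $1$-Lipschitz path $u\colon[0,L]\to Y$ from $x$ to a point of $\xi(L)$ other than $o$.
\end{lem}

\begin{proof}
Put $h(t)=c+L-t$. By Lemma~\ref{lem:count}, the number $N_{h(t)}(\xi(t))$ is non-decreasing in $t$. It equals $1$ at $t=0$ and is at most $1$ at $t=L$. So each $\xi(t)$ has exactly one point $u(t)$ with $|u(t)|>h(t)$; in particular, $u(0)=x$ and $u(L)\ne o$. Let $s<t$ and $0<\eps<|u(s)|-h(s)$. A matching $\xi(s)\to\xi(t)$ of cost less than $t-s+\eps$ takes $u(s)$ to a point $y$ with $|y|>h(s)-(t-s)=h(t)$, that is, to $u(t)$. Letting $\eps\to0$ gives $d(u(s),u(t))\le t-s$.
\end{proof}

\begin{prop}\label{prop:onlyif}
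If $\Di$ is geodesic, then every admissible pair is joined by a geodesic in $Y$.
\end{prop}

\begin{proof}
Let $r=d(x,y)>0$, where $r<|x|$ or $y=o$. Since $d_\infty(\mset{x},\mset{y})\le r$, there is a $1$-Lipschitz path $\xi\colon[0,r]\to\Di$ from $\mset{x}$ to $\mset{y}$. If $r<|x|$, then Lemma~\ref{lem:follow}, with $c=0$ and $L=r$, gives a geodesic from $x$ to $y$.

If $y=o$, then $r=|x|$, and Lemma~\ref{lem:count} gives
\[
N_{r/3}(\xi(r/3))\le N_0(\mset{x})=1,\qquad N_{2r/3}(\xi(r/3))\le N_0(\sigma_\varnothing)=0.
\]
So Lemma~\ref{lem:follow}, with $c=L=r/3$, gives a path of length at most $|x|/3$ from $x$ to a point $x'$ with $0<|x'|\le2|x|/3$. Repeat this from $x'$, and so on. The concatenated path has length at most $\sum_{n\ge0}\frac13\left(\frac23\right)^n|x|=|x|$ and converges to $o$. Adding $o$ as its endpoint gives a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
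By \eqref{eq:local}, a closed ball in $Y$ about $x$ of radius less than $|x|$ is the image of a closed ball in $X$, so it is compact when $X$ is proper. Now apply Propositions~\ref{prop:if} and~\ref{prop:onlyif}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geodesic}]
Every admissible pair is the image of two points of $X$ at the same distance. If $d(x,y)<|x|$, this is \eqref{eq:local}. If $y=o$, take a point of $A$ nearest to $x$, which exists because $X$ is proper and $A$ is closed. A geodesic in $X$ between these two points projects to a geodesic in $Y$, and Theorem~\ref{thm:geodesic} applies.
\end{proof}

The compactness hypothesis of Proposition~\ref{prop:if} is weaker than properness of $X$. It cannot simply be omitted: by \cite[Example~6.6]{CGGMV}, the space $\DD_\infty(c_0,\{0\})$ is not geodesic, although the Banach space $c_0$ is.

\end{document}
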